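\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[2]{\smallskip\noindent$\diamond$ {\sc Step #1}. #2.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Global regularity and the Hessian structure]{Global regularity for singular kinetic Cucker--Smale models and the role of the Hessian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kinetic Cucker--Smale equation in dimension $d\ge2$ with a positive definite matrix-valued communication kernel, homogeneous of degree $-\alpha\in(-1,0)$. When the kernel is a Hessian, as in the model of Peszek and Poyato, we prove that every smooth compactly supported datum has a global smooth solution. Its density converges to a smooth flock exponentially fast in every $C^m$ norm. When no nontrivial combination of the columns of the kernel is a gradient, we construct smooth compactly supported data that blow up in finite time. For isotropic kernels, and more generally for kernels with an irreducible symmetry group, global regularity therefore holds if and only if the kernel is a Hessian.
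\end{abstract}

\maketitle

\section{Introduction}

In the Cucker--Smale model \cite{CS} each agent relaxes its velocity towards the velocities of the others, at a rate that depends on their relative positions. If this rate is singular at zero distance, agents can stick together in finite time, and it is not clear whether a smooth population stays smooth. We study this question for the kinetic equation
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+{\rm div}_v(F[f]f)=0,\qquad F[f](x,v)=\int_{\RR^{2d}}K(x-x')(v'-v)\,f(x',v')\,dx'dv'.
\end{equation}
Throughout, $d\ge2$ and $\alpha\in(0,1)$. The kernel $K$ is \emph{admissible}: it is smooth on $\RR^d\setminus\{0\}$, even, homogeneous of degree $-\alpha$, and its values are symmetric positive definite matrices. Up to a constant factor, the isotropic admissible kernels are
\[
K^\beta(x)=\frac1{|x|^\alpha}\Big(I-\beta\,\frac{x\otimes x}{|x|^2}\Big),\qquad\beta<1.
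\]
All of them extend the same one-dimensional model, and $\beta=0$ gives the scalar weight.

Peszek and Poyato \cite{PP} chose $\beta=\alpha$. Then $K=D^2W$ for a convex potential $W$, and the quantity $\omega=v+\nabla W*\rho(x)$, where $\rho=\int f\,dv$, is constant along characteristics. They used this to construct measure solutions, designed to continue the dynamics after classical norms blow up. Their work leaves two questions. Does such a blow-up actually occur? And is the Hessian structure only a convenience, or does it change the behaviour of solutions?

\subsection{Main results}
Our first result shows that the Hessian model never blows up, whatever the size of the datum.

\begin{theo}[Global regularity]\label{T1}
Let $K=D^2W$ be admissible, and let $0\le f_0\in C_c^\infty(\RR^{2d})$ be nonzero, with mean velocity $\bar v$. Then the solution of \eqref{eq} is global and smooth, and $\|f_t\|_{L^\infty}\le Ce^{Ct}$. Moreover, there is $\rho_\infty\in C_c^\infty(\RR^d)$ such that, for every $m$ and some $c_m,C_m>0$,
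\[
\sup_{(x,v)\in\supp f_t}|v-\bar v|+\|\rho_t(\cdot+t\bar v)-\rho_\infty\|_{C^m}\le C_me^{-c_mt}.
\]
\end{theo}

The component $e\cdot\omega$ has a conserved analogue whenever the vector field $Ke$ is a gradient. This suggests introducing the linear space
\[
\cG(K)=\{e\in\RR^d:\ Ke\text{ is curl free}\}.
\]
Since $K$ is symmetric, it is a Hessian exactly when $\cG(K)=\RR^d$. Our second result shows that regularity fails when there is no conserved component.

\begin{theo}[Blow-up]\label{T2}
Let $K$ be admissible with $\cG(K)=\{0\}$. There are $0\le f_0\in C_c^\infty(\RR^{2d})$ and $T<\infty$ such that the solution of \eqref{eq} is smooth on $[0,T)$, with uniformly bounded support, and
\[
\int_0^T\|\rho_t\|_{L^p}\,dt=\infty\qquad\text{for every }p>\frac d{d-\alpha}.
\]
In particular $f$ is unbounded. It stays bounded outside every neighbourhood of a single point of $\RR^{2d}$.
\end{theo}

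Let us call $K$ \emph{globally regular} if every nonnegative datum in $C_c^\infty$ has a global smooth solution.

\begin{cor}[Characterization]\label{T3}
Let $K$ be admissible, and suppose that $K(Ox)=OK(x)O^\top$ for all $O$ in a subgroup of $O(d)$ acting irreducibly on $\RR^d$. Then $K$ is globally regular if and only if it is a Hessian. In particular, $K^\beta$ is globally regular if and only if $\beta=\alpha$.
\end{cor}

\begin{rem}
(i) The condition $\cG(K)=\{0\}$ says that the linear map $e\mapsto{\rm curl}(Ke)$ is injective. It is open in $C^1(S^{d-1})$. It is also dense, since it holds for $K+t|x|^{-\alpha}I$ for all but finitely many $t$. So arbitrarily small changes of the kernel destroy Theorem \ref{T1}.

(ii) The scaling $f\mapsto\lambda^{\alpha-1-d}f(t/\lambda,x/\lambda,v)$ preserves \eqref{eq}. The datum in Theorem \ref{T2} can therefore be given any positive mass.

(iii) We do not settle the case $0<\dim\cG(K)<d$, which cannot occur in Corollary \ref{T3}. The data in Theorem \ref{T2} are very special, and we make no claim that the blow-up is stable.
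\end{rem}

\subsubsection*{Singular kinetic alignment}
For the scalar weight, Carrillo, Choi and Hauray \cite{CCH} proved local well-posedness in $L^1\cap L^p$, and Mucha and Peszek \cite{MP} constructed global measure solutions for $\alpha<\frac12$. Global weak solutions for bounded rough kernels are obtained in \cite{Shv}. For the spatially local kernel, \cite{CHLW} proves local well-posedness, and global well-posedness for small coupling. Breakdown is known for the Euler-alignment system \cite{Tan,CT}. There it comes from crossing trajectories, which by itself is harmless for a kinetic density.

\subsubsection*{Hessian communication}
Hessian kernels appear in \cite{ST,Kim}. The conserved quantity $\omega$ is used in \cite{CZ} in one dimension, in \cite{Kim} for regular kernels, and in \cite{PP,PP2} for singular ones. The results of \cite{PP} concern measure solutions and convergence in Wasserstein distance. By uniqueness for the first-order equation in \cite{PP2}, the measure solution constructed in \cite{PP} from a smooth datum is the smooth solution of Theorem \ref{T1}.

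\subsubsection*{Methods}
Theorem \ref{T1} rests on a monotone two-particle quantity, in the spirit of interaction Morawetz estimates \cite{CKSTT}. It gives a sublinear, and hence global, bound on the accumulated communication rate.

For Theorem \ref{T2} we observe that a fast passing particle acts on its surroundings as a lens, whose strength is an X-ray transform of ${\rm curl}\,K$. All these lenses vanish for a Hessian. If $\cG(K)=\{0\}$, they suffice to control the linearized flow. Combined with the friction of a cluster at rest, they then compress a region of phase space in all directions. We use this to turn a faint smooth bump into a smaller and faster copy of the same device, and we iterate.

Several ideas come from elsewhere. Focusing by alternating lenses is taken from accelerator physics \cite{CLS}. The argument that equalizes the compression rates is that of Ma\~n\'e and of Bochi and Viana \cite{BV}. Blow-up through self-replication or through successive layers appears in \cite{Tao,CM}. Beams and packets arranged around a passive centre are also used for the Vlasov--Poisson system in \cite{VP}.

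Section \ref{s2} contains the local theory and Section \ref{s3} the proof of Theorem \ref{T1}. Section \ref{s4} treats the linear control problem. Section \ref{s5} constructs the cascade and proves Theorem \ref{T2} and Corollary \ref{T3}.

\subsection*{Notation}
We write $\zeta=(x,v)$ and $(a\otimes b)Y=(b\cdot Y)a$. For $\delta>0$, the kernel $K_\delta$ is $K$ multiplied by a smooth radial cut-off at scale $\delta$, with values in $[0,1]$, which vanishes near $0$ and equals $1$ for $|x|\ge\delta$. Positive constants $c,C$ may change from line to line. In Sections \ref{s4} and \ref{s5} they depend only on $K$, unless a subscript says otherwise.

\section{Preliminaries}\label{s2}

For a finite measure $g$ on $\RR^{2d}$, set
\[
a[g](x)=\int\frac{dg(x',v')}{|x-x'|^\alpha},\qquad\mu[g](x,v)=\int\frac{|v-v'|\,dg(x',v')}{|x-x'|^{\alpha+1}}.
\]
Both $K$ and $K_\delta$ satisfy, uniformly in $\delta$,
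\begin{equation}\label{Klip}
|K(z)-K(z')|\le C|z-z'|\,|z|^{-\alpha-1}\qquad\text{if }|z|\le|z'|.
\end{equation}

\begin{lem}[Two-point estimate]\label{two}
For $K$ or $K_\delta$,
\[
F[g](x_1,v_1)-F[g](x_2,v_2)=-\mathcal A\,(v_1-v_2)+E,\qquad|E|\le C(\mu_1+\mu_2)|x_1-x_2|,
\]
where $\mathcal A$ is symmetric, $0\le\mathcal A\le C(a_1+a_2)$, and $a_i,\mu_i$ are the values of $a[g],\mu[g]$ at $(x_i,v_i)$.
\end{lem}

\begin{proof}
Where $|x_1-x'|\le|x_2-x'|$, write the difference of the integrands as
\[
\big(K(x_1-x')-K(x_2-x')\big)(v'-v_1)-K(x_2-x')(v_1-v_2)
\]
and use \eqref{Klip}. Elsewhere exchange the two indices.
\end{proof}

By a solution we mean a nonnegative weak solution that is bounded and compactly supported, locally uniformly in time. The next statement is standard; compare \cite{CCH}.

\begin{pro}[Local theory]\label{loc}
Let $f_0\ge0$ be bounded with compact support.
\begin{enumerate}[label=(\roman*)]
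\item There is a unique maximal solution, defined on $[0,T^*)$. It is smooth if $f_0$ is. Along characteristics,
\begin{equation}\label{growth}
f_t(X_t,V_t)=f_0(X_0,V_0)\exp\int_0^t\tr(K*\rho_s)(X_s)\,ds.
\end{equation}
If $T^*<\infty$, then $\|f_t\|_{L^\infty}$ or $\supp f_t$ is unbounded.
\item Let $f^j$ solve \eqref{eq} with kernels $K_{\delta_j}$, where $\delta_j\to0$ and $f_0^j\to f_0$ uniformly. If the $f^j$ and their supports are uniformly bounded on $[0,T']$, then $T'<T^*$. Moreover, on $[0,T']$ we have $f^j\to f$ weakly-$*$ and $K_{\delta_j}*\rho^j\to K*\rho$ uniformly.
\end{enumerate}
\end{pro}

\begin{proof}
Since $\alpha+1<d$, bounds on $f$ and on its support give a local Lipschitz bound on the force, uniformly in $\delta$. With \eqref{growth}, this gives uniform short-time bounds for the regularized solutions. Existence and the continuation criterion follow by compactness.

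For two solutions with the same datum, let $D(t)$ be the supremum over $\supp f_0$ of the distance between their flows. Writing both forces as integrals against $f_0$ and using \eqref{Klip}, we get $D'\le CD$. This proves uniqueness, and (ii) then follows by compactness. Finally, $\nabla K$ is locally integrable, so the force has one more $x$-derivative than $f$. Smoothness follows from \eqref{growth} by induction.
\end{proof}

\section{Global regularity for Hessian kernels}\label{s3}

Let $K=D^2W$, with $W$ homogeneous of degree $2-\alpha$, and let $f$ be the maximal solution. Along any characteristic,
\[
\frac d{dt}\nabla W*\rho_t(X)=\int K(X-x')(V-v')\,f_t=-\dot V.
\]
Hence $\omega=V+\nabla W*\rho_t(X)$ is constant. We label characteristics as $X_t(x,\omega)$, where
\begin{equation}\label{first}
\dot X_t=\omega-\nabla W*\rho_t(X_t),\qquad X_0=x.
\end{equation}
Then $\rho_t=(X_t)_\#g_0$, where $g_0(x,\omega)=f_0(x,\omega-\nabla W*\rho_0(x))$ belongs to $C_c^\infty$.

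\begin{lem}[Key estimate]\label{key}
For every $\gamma\in(0,1)$ there is a constant $C_\gamma$, depending only on $\gamma$, $K$ and $g_0$, such that
\[
\int_I\int\frac{\rho_t(y)}{|X_t-y|^\gamma}\,dy\,dt\le C_\gamma
\]
for every characteristic $X$ and every compact interval $I\subset[0,T^*)$ of length at most $1$.
\end{lem}

\begin{proof}
Let $a_t=a[f_t]$, and let $N<\infty$ be the supremum of $\int_Ia_t(X_t)\,dt$ over all characteristics. Take two characteristics with $\omega\ne\omega'$, and put $Y=X-X'$. By homogeneity,
\[
|\nabla W(z)-\nabla W(z')|\le C|z-z'|\,(|z|^{-\alpha}+|z'|^{-\alpha}).
\]
Therefore \eqref{first} gives
\[
|\dot Y-(\omega-\omega')|\le C\big(a_t(X)+a_t(X')\big)|Y|.
\]
Let $e=(\omega-\omega')/|\omega-\omega'|$ and, for $r>0$, let $\psi(Y)=e\cdot Y/\sqrt{r^2+|Y|^2}$. Then $|\psi|\le1$, $|Y||\nabla\psi|\le2$, and
\[
e\cdot\nabla\psi=\frac{r^2+|Y|^2-(e\cdot Y)^2}{(r^2+|Y|^2)^{3/2}}\ge\frac cr\,\mathbf 1_{\{|Y|\le r\}}.
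\]
Integrating $\frac d{dt}\psi(Y)$ over $I$, we obtain
\[
\big|\{t\in I:|Y|\le r\}\big|\le\frac{Cr(1+N)}{|\omega-\omega'|}.
\]
Since $|I|\le1$ and $\gamma<1$, the layer-cake formula yields
\[
\int_I|Y|^{-\gamma}dt\le C_\gamma(1+N)^\gamma|\omega-\omega'|^{-\gamma}.
\]
We integrate against $g_0(x',\omega')$, whose $\omega'$-marginal is bounded and integrable. The integral in the statement is then at most $C_\gamma(1+N)^\gamma$. For $\gamma=\alpha$ this says $N\le C(1+N)^\alpha$. Thus $N\le C$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Galilean invariance we may assume $\bar v=0$. Let $\mathcal B$ be a product of two closed balls containing $\supp g_0$ in its interior, and let $A_t=K*\rho_t$.

\step1{Global existence} Let $D(t)$ be the diameter of $X_t(\mathcal B)$. On the convex hull of this set, $A_t\ge cD^{-\alpha}$. So \eqref{first} gives $\dot D\le C-cD^{1-\alpha}$, and $D$ is bounded. Consequently $A_t\ge c$ on the hull, and the velocities are bounded on $\mathcal B$ by \eqref{first}. Lemma \ref{key} and \eqref{growth} give $\|f_t\|_{L^\infty}\le Ce^{Ct}$. By Proposition \ref{loc}, $T^*=\infty$.

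\step2{Uniform alignment} The support has bounded diameter and the momentum vanishes, so
\[
\frac d{dt}\int|v|^2f_t=-\iint(v-v')\cdot K(x-x')(v-v')\,f_tf_t'\le-c\int|v|^2f_t.
\]
As velocities are bounded, $\int|v|^pf_t$ decays exponentially for each $p\ge1$. On $\mathcal B$ we have
\[
\frac d{dt}|V|\le-c|V|+C\int|X-x'|^{-\alpha}|v'|f_t.
\]
Fix $\gamma\in(\alpha,1)$. By H\"older's inequality and Lemma \ref{key}, the integral of the last term over $[t,t+1]$ is at most $Ce^{-ct}$. Hence $|V|\le Ce^{-ct}$, and $|X_t-X_\infty|\le Ce^{-ct}$ on $\mathcal B$ for some continuous map $X_\infty$. Let $\rho_\infty=(X_\infty)_\#g_0$.

\step3{Nondegeneracy in $\omega$} By Lemma \ref{key} and Fatou's lemma, $|\cdot|^{-\gamma}*\rho_\infty\le C$ on $X_\infty(\mathcal B)$. Thus $A_\infty:=(K*\rho_\infty)(X_\infty)$ satisfies $c\le A_\infty\le C$. The inequality
\[
|K(z)-K(z')|\le C|z-z'|^{\gamma-\alpha}(|z|^{-\gamma}+|z'|^{-\gamma})
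\]
and Lemma \ref{key} give $\int_t^{t+1}|A_s(X_s)-A_\infty|\,ds\le Ce^{-ct}$ on $\mathcal B$.

The matrix $H=\partial_\omega X_t$ solves $\dot H=I-A_t(X_t)H$. It is therefore bounded, and it converges uniformly to $A_\infty^{-1}$. For large $t$ its symmetric part is at least $c$ on the convex set $\mathcal B$. So $\omega\mapsto X_t(x,\omega)$ has a uniformly Lipschitz inverse $y\mapsto\omega_t(x,y)$, and
\begin{equation}\label{rho}
\rho_t(y)=\int g_0(x,\omega_t(x,y))\det\partial_y\omega_t(x,y)\,dx,
\end{equation}
the integrand being zero where $\omega_t$ is undefined. In particular $\rho_t$ is bounded uniformly in time.

\step4{Higher derivatives} Suppose that $\rho_t$ is bounded in $C^m$ uniformly in time. Then $A_t$ is bounded in $C^{m+1}$. Each derivative $Z$ of $X_t$ solves $\dot Z=-A_t(X_t)Z$ plus terms involving only lower derivatives. Since $A_t\ge c$, the maps $X_t$ are bounded in $C^{m+2}(\mathcal B)$. By \eqref{rho}, $\rho_t$ is bounded in $C^{m+1}$.

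All $C^m$ norms of $\rho_t$ are thus bounded. By Step 2, $\rho_t\to\rho_\infty$ exponentially fast against Lipschitz test functions. Interpolation finishes the proof.
\end{proof}

\section{Lenses and a linear trap}\label{s4}

From now on $\cG(K)=\{0\}$.

\subsection{Lenses}
A fast particle of unit mass moving along the line $b+\RR u$, with $b\notin\RR u$, gives an impulse to the particles near the origin. The derivative of this impulse with respect to their position is the matrix $L(u,b)$ defined by
\[
L(u,b)Y=\int_\RR(Y\cdot\nabla)K(-b-\tau u)\,u\,d\tau.
\]
For $\lambda>0$ we have $L(\pm\lambda u,b)=\pm L(u,b)$ and $L(u,\pm\lambda b)=\pm\lambda^{-\alpha}L(u,b)$. Let $\cL$ be the linear span of these matrices.

\begin{lem}\label{trans}
The space $\cL$ contains a matrix of rank one, and $\cL Y=\RR^d$ for every $Y\ne0$.
\end{lem}

\begin{proof}
Away from the origin, the Fourier transform $\hat K$ is smooth and real. Let $\xi\ne0$ and let $u\perp\xi$ be a unit vector. Choose a Schwartz function $\chi$ with $\hat\chi\in C_c^\infty(\RR^d\setminus\{0\})$ and $\hat\chi(\xi)=1$. Then $K*\chi$ is a Schwartz function. Since $\alpha<d-1$, Fubini's theorem shows that the matrix
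\[
Y\mapsto\int_\RR(Y\cdot\nabla)(K*\chi)(b+\tau u)\,u\,d\tau
\]
equals $\int\chi(y)L(u,y-b)\,dy$. It therefore lies in $\cL+i\cL$. Multiplying by $e^{-i\xi\cdot b}$ and integrating over $b\in u^\perp$, we find
\[
\hat K(\xi)u\otimes\xi\in\cL\qquad\text{whenever }u\perp\xi.
\]
Suppose that $Y\ne0$ and that $e$ is orthogonal to the image of $Y$ under all these matrices. Then $\hat K(\xi)e$ is parallel to $\xi$ when $\xi\cdot Y\ne0$, and by continuity for all $\xi\ne0$. So ${\rm curl}(Ke)$ is a polynomial. It decays at infinity, hence it vanishes, and $e=0$. Both claims follow.
\end{proof}

We fix a rank-one matrix $c_*\otimes\xi\in\cL$ with $|\xi|=1$ and $c_*\cdot\xi\ge0$. We also fix $B\in\cL$ with $B\xi=\xi$, and we set $A=2d\,K(\xi)/\tr K(\xi)$.

\subsection{The trap}
Here time $\tau$ runs \emph{backwards}, so that friction expands volumes. Consider
\begin{equation}\label{ctrl}
Y''=AY'+M(\tau)Y,\qquad z=(Y,Y').
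\end{equation}
A \emph{control} is a piecewise continuous function $M$ with values in $\cL$. The next result provides a control that expands all directions at almost the same rate, and that never refocuses an outgoing pair of particles.

\begin{pro}[Trap]\label{trap}
Let $c_1,\epsilon\in(0,1)$. There are a control $M$ on $[0,\infty)$ and a constant $C_\epsilon\ge\sup|M|$, both depending also on $c_1$, with the following property. Suppose that on some interval $[0,n]$
\[
|Y''-AY'-(M+N')Y|\le e(\tau)|z|,\qquad\sup|N|+\int_0^n(|N|+e)\,d\tau\le\frac1{C_\epsilon},
\]
where $N$ is a Lipschitz matrix function.
\begin{enumerate}[label=(\alph*)]
\item For all $\tau,\tau'\in[0,n]$ we have $|z(\tau)|\le C_\epsilon e^{\tau-\tau'+\epsilon|\tau-\tau'|}|z(\tau')|$.
\item If at $\tau=0$ we have $0<|Y|\le|Y'|$, $\xi\cdot Y\ge c_1|Y|$ and $\xi\cdot Y'\ge c_1|Y'|$, then on $[0,n]$
\[
|Y(\tau)|\ge\frac{|Y(0)|}{C_\epsilon},\qquad\frac{|Y'(\tau)|}{|Y(\tau)|}\le C_\epsilon\frac{|Y'(0)|}{|Y(0)|}.
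\]
\end{enumerate}
\end{pro}

\begin{proof}
A control of duration $t$ has a propagator $U$ with $\det U=e^{2dt}$. We put $\hat U=e^{-t}U$. The zero control is called free flight. It gives $Y(\tau)=Y(0)+\Phi(\tau)Y'(0)$, where $\Phi(\tau)=A^{-1}(e^{A\tau}-I)\ge\tau I$. Let $p_0=(\Phi(1)c_*,e^Ac_*)$.

\step1{Steering} By compactness there is $c_0>0$ such that each nonzero free orbit satisfies $|Y|\ge c_0|z|$ at some time in every unit interval. Call such states \emph{transversal}. We take $c_0$ so small that all states near $p_0$ and near $(\xi,0)$ are transversal.

Since $d\ge2$, any two transversal unit states can be joined in unit time by a curve with $|Y|\ge c$ and $\|Y\|_{C^2}\le C$. By Lemma \ref{trans}, the map $M\mapsto MY$ from $\cL$ to $\RR^d$ has a right inverse that is continuous in $Y\ne0$. So this curve solves \eqref{ctrl} for a control bounded by $C$. Adding free flights at both ends, we can send any direction to any other, in a time between $1$ and $3$, by a control bounded by $C$.

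\step2{Almost conformal propagators} Define
\[
\Lambda(\hat U)=\sum_{j=1}^{2d-1}\log\|\wedge^j\hat U\|,\qquad\Lambda_0=\inf\frac{\Lambda(\hat U)}t\ge0,
\]
the infimum being taken over all controls. We claim that $\Lambda_0=0$.

The function $\Lambda$ is subadditive. So for every $\epsilon'>0$ there are arbitrarily long controls with $\Lambda(\hat U)\le(\Lambda_0+\epsilon')t$. Write $\hat U=O_1\,{\rm diag}(\sigma_1,\dots,\sigma_{2d})\,O_2$, with $O_1,O_2$ orthogonal and the $\sigma_i$ decreasing. Since $\Lambda(\hat U)\ge\Lambda_0t$ and $\det\hat U=1$, there is $j$ with $\log(\sigma_j/\sigma_{j+1})\ge c\Lambda_0t$.

By Step 1, choose a propagator $S$ that sends $O_1e_1$ to a multiple of $O_2^{-1}e_{2d}$. The leading $j\times j$ minor of $O_2SO_1$ then vanishes, so
\[
\|\wedge^j(\hat U\hat S\hat U)\|\le C\,\|\wedge^j\hat U\|^2\,\sigma_{j+1}/\sigma_j.
\]
Therefore
\[
2\Lambda_0t\le\Lambda(\hat U\hat S\hat U)\le2(\Lambda_0+\epsilon')t-c\Lambda_0t+C.
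\]
Letting $t\to\infty$ and $\epsilon'\to0$ proves the claim. In particular, there are arbitrarily long controls with
\begin{equation}\label{conf}
\|\hat U\|\,\|\hat U^{-1}\|\le e^{\epsilon t/5}.
\end{equation}

\step3{Kicks} For large $\lambda$, apply the kick $Y'\mapsto Y'+\lambda(\xi\cdot Y)c_*$, followed by a unit free flight. The resulting map satisfies
\begin{equation}\label{kick}
T_\lambda=\lambda\,p_0\otimes(\xi,0)+O(1),\qquad\|T_\lambda^{-1}\|+\|\wedge^2T_\lambda\|\le C\lambda.
\end{equation}
Orbits starting in a given compact subset of $\{\xi\cdot Y\ne0\}$ have $Y\ne0$ throughout, once $\lambda$ is large. Indeed, $Y(\tau)=0$ would force $\tau=O(1/\lambda)$, and then
\[
0=\xi\cdot Y(\tau)=(1+\tau\lambda\,c_*\cdot\xi)\,\xi\cdot Y(0)+O(1/\lambda),
\]
which is impossible. These properties persist if the kick is replaced by the control $\lambda\,c_*\otimes\xi/\varsigma$ acting for a sufficiently short time $\varsigma$. We make this replacement.

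\step4{A periodic control with an invariant cone} Take a long control satisfying \eqref{conf}, and add a unit free flight at each end. The initial states whose orbit meets $\{Y=0\}$ form a Lipschitz image of a set of dimension $d+1<2d$. So some orbit avoids $\{Y=0\}$. Shorten the two free flights so that this orbit starts at a transversal state $z_*$ and ends at a transversal state. Then steer it to the direction $(\xi,0)$, apply $T_\lambda$, and steer it back to the direction $z_*$.

The total propagator $\Pi$ has the eigenvector $z_*$, along whose orbit $Y\ne0$. By \eqref{kick}, the corresponding eigenvalue of $\hat\Pi$ has modulus at least $c\lambda/\|\hat U^{-1}\|$, while $\|\wedge^2\hat\Pi\|\le C\lambda\|\hat U\|^2$. Choose $\lambda=C'e^{2\epsilon t/5}$ with $C'$ large. Then this eigenvalue is simple and strictly dominant, and $\|\hat\Pi^{\pm1}\|\le e^{\epsilon t}$ for large $t$.

Consequently $\Pi$ maps a narrow closed cone $\mathcal C$ around $\pm z_*$ strictly into itself, and the nonzero orbits issued from $\mathcal C$ have $Y\ne0$.

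\step5{Conclusion} The control $M$ begins with a short free flight on $[0,\tau_1]$. At its end, the unit initial states allowed in (b) lie in a compact subset of $\{\xi\cdot Y\ne0\}$. Next we apply $T_{\lambda'}$ and steer $p_0$ to the direction $z_*$. If $\lambda'$ is large, all these states arrive well inside $\mathcal C$, with $Y\ne0$ on the way. From then on we repeat the control of Step 4.

Solutions of \eqref{ctrl} then satisfy (a), and those in (b) satisfy $|Y|\ge c_\epsilon|z|$ for $\tau\ge\tau_1$. For the perturbed equation, $\tilde z=(Y,Y'-NY)$ solves the first-order form of \eqref{ctrl} up to an error at most $C_\epsilon(|N|+e)|\tilde z|$. After enlarging $C_\epsilon$, Gr\"onwall's lemma gives (a). The propagator over each period is then changed by an arbitrarily small amount, so the cone is preserved and $|Y|\ge c_\epsilon|z|$ still holds for $\tau\ge\tau_1$. Together with (a), this proves (b) for $\tau\ge\tau_1$.

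For $\tau\le\tau_1$ we have $|Y'(\tau)|\le C|Y'(0)|$ and
\[
Y(\tau)=Y(0)+\tau Y'(0)+O\big(\tau(\tau+C_\epsilon^{-1})|Y'(0)|\big).
\]
Hence $\xi\cdot Y(\tau)\ge\frac12c_1(|Y(0)|+\tau|Y'(0)|)$, which proves (b) on this interval.
\end{proof}

\section{The cascade and the proof of blow-up}\label{s5}

The datum is a sum of small smooth bumps, called \emph{pellets}, arranged in generations $k=1,2,\dots$ Generation $k$ consists of a \emph{core} and of fast \emph{bullets}. It acts during a phase with two halves.
\begin{itemize}
\item In the first half, the \emph{lead-in}, the core contracts and is then stopped by some of the bullets.
\item In the second half, the \emph{trap}, the core supplies the friction $A$ and the other bullets supply the control $M$. This compresses all younger generations by a factor close to $e^{-n_k}$.
\end{itemize}
The compression is exponential in $n_k$, while all other parameters of the generation are polynomial in $n_k$. This is why the datum can be smooth.

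\subsection{Design}
Choose pairs $(u_\nu,\beta_\nu)$, $1\le\nu\le\nu_0$, such that the matrices $L(u_\nu,\beta_\nu)$ form a basis of $\cL$. After a small perturbation and a rescaling, we may assume that $\xi\cdot u_\nu=1$ and that no two of $\xi,u_1,\dots,u_{\nu_0}$ are parallel. We use Proposition \ref{trap} with the constant $c_1$ appearing in \eqref{out} below, which depends only on these choices.

Let $\epsilon(n)\to0$ so slowly that $\epsilon(n)\ge n^{-1/2}$ and $C_{\epsilon(n)}\le n$ for large $n$. Take a large integer $n_1$ and put $n_{k+1}=\lceil e^{4\epsilon(n_k)n_k}\rceil$. Then $16\,n_k\le\log^2n_{k+1}$ and $\log n_{k+1}=o(n_k)$. So for each fixed $C$, if $n_1$ is large,
\begin{equation}\label{tower}
n_k^C\,e^{n_1+\dots+n_{k-1}}\le n_{k+1}^{1/10},\qquad n_{k+1}^C\le e^{\alpha n_k}\qquad\text{for all }k.
\end{equation}
We always assume that $n_1$ is large in terms of the constants $c,C$.

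The parameters of generation $k$ are the following powers of $n=n_k$. We omit the index $k$ when possible.
\[
\eta=n^{-\lceil5/(1-\alpha)\rceil},\quad h=\eta^3,\quad r=h^{1/\alpha},\quad\Omega=h^{-\lceil4/\alpha\rceil},\quad R=\Omega^3,\quad\Gamma=\Omega^4,
\]
\[
P=\Omega^{\lceil80/(1-\alpha)\rceil},\qquad\sigma=P^{-(1+\alpha)/(2\alpha)},\qquad w=P^{10/\alpha}.
\]
They satisfy
\begin{equation}\label{par}
\eta^{1-\alpha}\le n^{-5},\qquad r\ge\Omega^{-1},\qquad\Omega^{-\alpha}\le h^4,\qquad P\sigma\le\Omega^{-40},\qquad\sigma^{-\alpha}/P\le\Omega^{-40}.
\end{equation}

Let $t_1=0$, $t_{k+1}=t_k+2h_k$ and $T=\lim t_k$. The \emph{normalized time} $s$ of generation $k$ is defined by $t=t_k+(1+s)h$. Phase $k$ consists of the lead-in $-1\le s\le0$ and the trap $0\le s\le1$. Note that $t\le T$ implies $s\le2$.

Let $\kappa(t)$ be the continuous function with $\kappa(0)=1$ that is constant on each lead-in and equals $\kappa(t_k)e^{-ns}$ on trap $k$. The length unit of generation $k$ is
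\[
\ell=\frac{\kappa(t_k)\,h}{n^3w},\qquad\text{so that}\qquad r\ell\ge n_{k+1}^{-1/10}.
\]

Positions are measured from the \emph{centre} $\zeta_*=(X_*,V_*)$, a massless particle starting at $(0,0)$. The normalized position of a particle is $y=(X-X_*)/\ell$, dots now denote $d/ds$, and masses are measured in the unit $\ell^\alpha/h$. The force law keeps its form in these units. In passing from physical to normalized units, $a$, $\mu$ and $F$ are multiplied by $h$, $h^2$ and $h^2/\ell$ respectively.

Each pellet $p$ has a normalized mass $m_p$ and a target $(s_p,b_p,v_p)$, which we now specify.

\smallskip\noindent\emph{The core} has $P$ pellets of equal mass, with $s_p=0$, $v_p=0$ and $b_p=(1+i/P)\xi$ for $1\le i\le P$. Their mass, of order $n/P$, is fixed by $\sum m_pK(b_p)=nA$.

\smallskip\noindent\emph{The bullets} realize the lens
\[
M^\sharp(s)=\begin{cases}0,&-1\le s<-1/\Omega,\\ \Omega^2B,&-1/\Omega\le s<0,\\ n^2M(n(1-s)),&0\le s\le1,\end{cases}
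\]
where $M$ is the control of Proposition \ref{trap} for $\epsilon=\epsilon(n)$. Write $M^\sharp=\sum_\nu\gamma_\nu(s)L(u_\nu,\beta_\nu)$. For every interval $I=[i/P,(i+1)/P]\subset[-1/\Omega,1]$ with $i\in\mathbb Z$, and every $\nu$, there is one bullet $p$ in \emph{beam} $\nu$, with
\[
s_p=\frac1P\Big(i+\frac\nu{\nu_0+1}\Big),\quad v_p=10^\nu\Big(1+\frac{s_p}{10}\Big)w\,u_\nu,\quad b_p=\pm r_p\beta_\nu,\quad m_p=r_p^\alpha\Big|\int_I\gamma_\nu\Big|.
\]
Here $r_p=R$ if $s_p<0$ and $r_p=r$ if $s_p>0$. The sign is that of $\int_I\gamma_\nu$. The times $s_p$ are $c/P$-separated from each other and from $0$ and $\pm1$. Summing over bullets,
\begin{equation}\label{mass}
\sum m_pr_p^{-\alpha}\le C\Omega,\qquad\sum m_p\le C\Omega^4,\qquad\sum_{s_p>0}m_p\le\eta^2.
\end{equation}
Every pellet has $m_p\le C\Omega^5/P$. The physical mass of generation $k$ is at most $C\Omega^4\ell^\alpha/h\le\kappa(t_k)^\alpha/n$.

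The ideal path of a bullet is $\bar y_p(s)=b_p+(s-s_p)v_p$. Its norm is comparable to
\[
D_p(s)=r_p+w|s-s_p|.
\]
The ideal friction and lens in phase $k$ are
\[
\bar A(s)=nA\,\mathbf 1_{\{s>0\}},\qquad\bar M(s)Y=\sum_{\rm bullets}m_p\,(Y\cdot\nabla)K(-\bar y_p(s))\,v_p.
\]
The term of bullet $p$, integrated over $(-\infty,s]$, equals $m_pL(v_p,b_p)\mathbf 1_{\{s>s_p\}}+O(m_pD_p(s)^{-\alpha})$. At any time, all bullets but one have $D_p\ge cw/P$. With $\varrho(s)=|s|+1/\Omega$, it follows that
\begin{equation}\label{prim}
\sup_{|s|\le1}\Big|\int_{-1}^s(\bar M-M^\sharp)\Big|\le\frac{C\Omega^2}P,\qquad\int_{-1}^0\varrho\,|\bar M|\,ds\le C.
\end{equation}
For the second bound we use \eqref{mass}, together with $\varrho\le|s-s_p|+2/\Omega$ if $s_p<0$, and $D_p\ge cw/P$ on $[-1,0]$ if $s_p>0$.

\subsection{A homotopy and its a priori bounds}
Fix $J$. We keep the first $J$ generations, work on $[0,t_{J+1}]$, and use the kernel $K_\delta$ with $\delta=(r_J\ell_J)^2$. Initially, pellet $p$ is a rescaled copy of one fixed smooth probability density supported in the unit ball. It has the prescribed mass, the radius $\sigma\ell/\kappa(t_k)=\sigma h/(n^3w)$, and a midpoint $c_p\in\RR^{2d}$.

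The midpoints are the unknowns. They must satisfy the \emph{target conditions}
\begin{equation}\label{target}
(y,\dot y)(s_p)=(b_p,v_p)\quad\text{for the particle starting at }c_p.
\end{equation}
A \emph{particle} is the centre or a trajectory starting in the closed ball of a pellet. For generation $k$, the \emph{inner} particles are the centre and those of generations $j>k$. In phase $k$, the \emph{guided} particles are the inner ones and, for $s<0$, those of the core of generation $k$.

For $\theta\in[0,1]$, every particle has acceleration $\theta F[f]$, where $f$ is the transported mass. Guided particles have the additional normalized acceleration $(1-\theta)(-\bar A\dot y+\bar My)$. For $\theta=1$ this is \eqref{eq} with kernel $K_\delta$. The kernel is smooth and bounded, so the system is globally solvable. Its trajectories are $C^1$ in the starting point, and continuous together with these derivatives in $(c_p)$ and $\theta$.

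We write $Y$ for the difference of the normalized positions of two particles, and $\Delta\zeta$ for their difference in physical phase space. The \emph{groups} of generation $k$ are its pellets and the set $*$ of inner particles, for which $b_*=0$. For distinct groups, put $d_{pq}=w/P^2$ if one of them is a bullet, and $d_{pq}=\Omega|b_p-b_q|$ otherwise. Since $\alpha<1$,
\begin{equation}\label{sum}
\sum_{q\ne p,*}m_qd_{pq}^{-\alpha}\le Cn\Omega^{-\alpha}.
\end{equation}

We consider the following \emph{geometric bounds}, for each $k\le J$.
\begin{enumerate}[label=(H\arabic*)]
\item For $t\le t_k$, generation $k$ satisfies $|\zeta-\zeta_*|\le\kappa(t)/n$.
\item Two particles in one pellet satisfy
\[
\Gamma^{-1}\le\frac{|\Delta\zeta(t)|}{\kappa(\min(t,t_k))\,|\Delta\zeta(0)|}\le\Gamma,
\]
at all times for a bullet, and until $s=0$ for the core.
\item If $k\ge2$, then during trap $k-1$ particles in distinct groups satisfy $|Y|\ge d_{pq}/n$ and $|\dot Y|\le n|Y|$.
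\item For $s\ge-1$, particles in bullet $p$ satisfy $|\dot y-v_p|\le w(n^{-3}|s-s_p|+P^{-1})$, and particles in distinct bullets satisfy $|Y|\ge w/P^2$.
\item In the lead-in, particles in distinct groups, neither a bullet, satisfy $|Y|\ge\varrho\,d_{pq}/n$ and $|\dot Y|\le nd_{pq}$.
\item For $s\ge0$, core particles satisfy $|\dot y|\le\eta$, and any two of them satisfy $|\dot Y(s)|\le2|\dot Y(0)|+|Y(0)|/10$.
\end{enumerate}

We also consider the following \emph{dynamical bounds}. The functions $e,g\ge0$ may depend on the pair of particles.
\begin{enumerate}[label=(E\arabic*)]
\item Two guided particles in phase $k$ satisfy
\[
|\ddot Y+\bar A\dot Y-\bar MY|\le e\,(|Y|/\varrho+|\dot Y|),\qquad\int e\le Cn^{-4},
\]
with $\varrho$ replaced by $1$ for $s>0$.
\item If each of the two particles is the centre or belongs to a bullet of generation $k$, then for $s\ge-1$ we have $|\ddot Y|\le n^{-4}(|Y|+|\dot Y|)+g$, with $\int g\le wP^{-2}$.
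\item Within bullet $p$, for $s\ge-1$, we have $|\ddot Y|\le e\,(|Y|/\varrho(s-s_p)+|\dot Y|)$, with $\int e\le C$.
\item Two core particles satisfy $\frac d{ds}|\dot Y|\le e|Y|$ for $s\ge0$, with $\int e\le Cn^{-4}$.
\item For $s\ge0$, the root mean square of $\dot y$ over the core is at most $Cn(\eta^2+\max_{\rm core}|\dot y(0)|)$.
\end{enumerate}
For $\theta=0$ the dynamical bounds hold trivially. The next two lemmas close a bootstrap between the two lists. Their constants do not depend on $J$, $k$, $\theta$ or $n_1$.

\begin{lem}\label{LA}
The target conditions and {\rm(H1)--(H6)} imply {\rm(E1)--(E5)}. Moreover, in physical units, the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $a[f]\le n_k^C$ along every particle for $t\le t_{k+1}$, and along generation $k$ at all times.
\item Generation $k$ stays within $1/n_k$ of $\zeta_*$, and $|dV_*/dt|\le n_1^C$.
\item During trap $k$ we have $\tr(K_\delta*\rho)(X_*)\ge n_k/h_k$.
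\end{enumerate}
\end{lem}

\begin{proof}
By (H2), \eqref{target} and \eqref{par}, every particle of pellet $p$ satisfies
\begin{equation}\label{near}
|y(s_p)-b_p|+|\dot y(s_p)-v_p|\le C\Gamma\sigma\le\Omega^{-30}/P.
\end{equation}
With the geometric bounds, this has the following consequences.
\begin{itemize}
\item In phase $k$, inner particles have $|y|+|\dot y|\le n_{k+1}^{-1/2}$.
\item In the lead-in, the core has $|y|+|\dot y|\le Cn\Omega$.
\item For $s\ge0$, the core has $|y-b_p|\le3\eta$. Particles in distinct core pellets have $|Y|\ge|b_p-b_q|/2$ and $|\dot Y|\le|b_p-b_q|$.
\item With $\vartheta_p(s)=n\Omega^{-2}+n^{-3}|s-s_p|$, particles in bullet $p$ have
\begin{equation}\label{rel}
|y-\bar y_p|\le C\vartheta_pD_p,\qquad|\dot y-v_p|\le C\vartheta_pw.
\end{equation}
Guided particles have $|y|\le C\vartheta_pD_p$ and $|\dot y|\le C\vartheta_pw$.
\item The distance from bullet $p$ to the core is at least $c(1+w|s-s_p|)$. For $s_p>0$ and $s\ge0$ this holds because $u_\nu$ is not parallel to $\xi$. In the other cases it holds because $D_p\ge R$.
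\end{itemize}
In particular, for $s\ge-1$ generation $k$ satisfies $|y|\ge cr$ and $|y|+|\dot y|\le Cw$. Together with (H1), this shows that it stays within $1/n_k$ of $\zeta_*$.

\step1{A pellet acting on itself} We use physical units. Let $m$ be the mass of the pellet and $\lambda=\sigma\ell\,\kappa(\min(t,t_k))/\kappa(t_k)$. While (H2) applies, the pellet has diameter at most $2\Gamma\lambda$ and density at most $Cm(\Gamma/\lambda)^{2d}$. Its spatial density is thus at most $Cm(\Gamma^3/\lambda)^d$.

The last bound persists for a core pellet when $s\ge0$. Indeed, by (H6), among particles with the same velocity at $s=0$, distances shrink at most by a factor $2$. In all cases the velocities in the pellet differ by at most $C\Gamma\lambda/h$, and
\begin{equation}\label{pot}
\int_{\rm pellet}|x-x'|^{-\gamma}f\le Cm(\Gamma^3/\lambda)^\gamma\qquad\text{for all }x\text{ and }0<\gamma\le\alpha+1.
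\end{equation}
Since $\lambda\ge\sigma\ell$, \eqref{par} shows that along its own particles the pellet contributes
\begin{equation}\label{self}
a+\mu\le Cm_p\Gamma^7h^{-2}\sigma^{-\alpha}\le n^{-2}.
\end{equation}
In normalized units this contribution is at most $h$.

\step2{Different generations} Let $k\ge2$, and let $a_k,\mu_k,F_k$ be the physical contributions of generation $k$. Its mass is at most $e^{-\alpha n_{k-1}}$, and all velocities are within $1$ of $V_*$.

Before trap $k-1$ we have $\kappa\ge1/n_k$. So \eqref{pot} and \eqref{tower} give $a_k+\mu_k\le n_k^Ce^{-\alpha n_{k-1}}\le1/n_k$ along every particle.

From the start of trap $k-1$ on, the older generations are at distance at least $cn_k^{-1/10}$ from the centre. Hence $a_k+\mu_k\le1/n_k$ along them. Conversely, they contribute $a+\mu\le Cn_k^{1/5}$ along generations $j\ge k$ and along the centre.

During trap $k-1$, consider a particle in any group of generation $k$. By (H3) and \eqref{sum}, the other pellets of this generation contribute $a+\mu\le Cn^3\Omega^{-\alpha}$ in normalized units. This is at most $n^{-2}$ in physical units. With \eqref{self}, we conclude that $a_k+\mu_k\le1/n_k$ along every particle for $t\le t_k$.

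For $t\ge t_k$, at the centre, $|F_k|\le n_k^C\ell_k\le1/n_k$ by \eqref{tower}. So $|F_k|\le C/n_k$ at all times along the centre and the older generations. Generation $1$ exerts a force at most $n_1^C$ on the centre, which completes (ii).

From here on we use the normalized units of generation $k\ge1$. We have shown that all other generations together contribute
\begin{equation}\label{other}
a\le nh,\qquad\mu\le nh^2
\end{equation}
along generation $k$ for $s\ge-1$, and along inner particles for $|s|\le1$. For $s\ge-1$, the younger generations exert a force at most $n_{k+1}^{-1/2}$ on generation $k$ and on the centre.

\step3{Proof of (E1)} The left-hand side of (E1) is $\theta$ times the norm of the difference of the two forces plus $\bar A\dot Y-\bar MY$. The other generations are handled by \eqref{other} and Lemma \ref{two}.

A bullet particle $(y',\dot y')$ contributes to the difference of forces the amount
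\[
\int_0^1(Y\cdot\nabla)K(y_2+\lambda Y-y')\,d\lambda\;(\dot y'-\dot y_2)-K(y_1-y')\dot Y
\]
per unit mass, where $Y=y_1-y_2$. The cut-off is inactive at these distances. By \eqref{rel}, the bullets therefore produce $\bar MY$ up to an error $e(|Y|+|\dot Y|)$, with
\[
\int e\le C\sum m_p\int\big(\vartheta_pwD_p^{-\alpha-1}+D_p^{-\alpha}\big)ds\le C\sum m_p\big(n\Omega^{-2}r_p^{-\alpha}+w^{-\alpha}\big)\le n^{-4}.
\]

In the lead-in, by (H5), \eqref{sum} and \eqref{self}, the core contributes
\[
a+\varrho\mu\le Cn^4(\Omega\varrho)^{-\alpha}+Ch
\]
along guided particles. The integral of this bound is at most $n^{-4}$, and Lemma \ref{two} applies.

In the trap, the core acts on inner particles with $\mathcal A=nA+O(n\eta)$ and $\mu\le Cn\eta$, in the notation of Lemma \ref{two} and its proof. This proves (E1), and also (iii).

\step4{Proof of (E2) and (E3)} Along a particle of bullet $p$, the other bullets contribute $a+\mu\le C\Omega^4P^4w^{-\alpha}\le P^{-5}$ by (H4). The core contributes
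\[
a\le Cn(1+w|s-s_p|)^{-\alpha},\qquad\mu\le Cnw(1+w|s-s_p|)^{-\alpha-1}.
\]
For the core, therefore, $\int a\le Cnw^{-\alpha}$ and $\int\varrho(s-s_p)\mu\le Cn(w^{-\alpha}+\Omega^{-1})$. With \eqref{self}, \eqref{other} and Lemma \ref{two}, this gives (E3).

For (E2), we treat the older generations by Lemma \ref{two}. All other forces are estimated separately at the two particles and put into $g$. On a bullet particle, its own pellet exerts a force at most $1$, and the rest of generation $k$ exerts a force with time integral at most $CwP^{-5}$. On the centre, the core exerts a force at most $n^3\Omega$, and the bullets exert a force with time integral at most $C\Omega^4w^{1-\alpha}$. The younger generations were bounded in Step 2. Thus $\int g\le wP^{-2}$.

\step5{Proof of (E4) and (E5)} Let $s\ge0$. Along a particle of core pellet $p$, the other core pellets contribute
\[
\mu\le C\sum_{q\ne p}m_q\frac{\min(|b_p-b_q|,\eta)}{|b_p-b_q|^{\alpha+1}}\le Cn\eta^{1-\alpha}\le Cn^{-4}.
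\]
The bullets contribute $\int\mu\le C\eta^2$. Here we use \eqref{mass}, and $D_p\ge cw/P$ when $s_p<0$. Since $\mathcal A\ge0$ in Lemma \ref{two}, (E4) follows from these bounds, \eqref{self} and \eqref{other}.

Now consider all forces except that of the core. Let $g(s)$ be the largest difference between their value at a core particle and their value at the centre. Bullet $p$ contributes at most
\[
Cm_p\big(w\min(D_p^{-\alpha},D_p^{-\alpha-1})+\eta D_p^{-\alpha}\big).
\]
Because $\alpha<1$, the time integral of this is at most $Cm_p$ if $s_p>0$, and at most $m_p/P$ if $s_p<0$. With \eqref{mass} and Step 2, we get $\int g\le C\eta^2$.

Let $\bar u$ and $\mathcal V$ be the mean and the standard deviation of $\dot y$ over the core. The interaction within the core conserves momentum and dissipates kinetic energy, so $\dot{\mathcal V}\le g$. The core acts on the centre with the force $\mathcal A_*\bar u+O(n\mathcal V)$, where $\mathcal A_*\ge0$. So $\frac d{ds}|\bar u|\le g+Cn\mathcal V$. This gives (E5).

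Finally, for $s\ge-1$ distinct groups are at normalized distance at least $c/(nP)$. Together with Steps 1 and 2, this gives (i).
\end{proof}

\begin{lem}\label{LB}
The target conditions and {\rm(E1)--(E5)} imply {\rm(H1)--(H6)}, with strict inequalities and with a uniform margin in the quotients of {\rm(H2)} and {\rm(H6)}.
\end{lem}

\begin{proof}
We use a weighted form of Gr\"onwall's lemma. Suppose that
\[
|\ddot Y|\le e\,\big(|Y|/\varrho(s-s_0)+|\dot Y|\big),\qquad\int e\le C,
\]
on a subinterval of $[-1,2]$. Then $\mathcal E=|Y|/\varrho+|\dot Y|$ satisfies $|\dot{\mathcal E}|\le(\varrho^{-1}+e)\mathcal E$. Hence
\begin{equation}\label{gron}
|(Y,\dot Y)(s)|\le C\Omega^3|(Y,\dot Y)(s')|\qquad\text{for all }s,s'.
\end{equation}
This applies within a bullet, by (E3). It also applies to guided pairs in a lead-in, by (E1) and \eqref{prim}.

We argue by downward induction on $k$. We may thus assume (H1) for the younger generations, so that inner particles have $|y|+|\dot y|\le n_{k+1}^{-1/2}$ in phase $k$.

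\step1{Earlier phases and (H2)} Particles of generations $j\ge k$ and the centre are guided in every phase $i<k$. In trap $i$, use the time $\tau=n_i(1-s)$. By (E1) and \eqref{prim}, their differences satisfy the hypothesis of Proposition \ref{trap}: the quantity required to be small is $O(n_i^{-4})$, while $C_\epsilon\le n_i$.

We combine Proposition \ref{trap}(a) with \eqref{gron} and the changes of units. Since $e^{\epsilon(n_i)n_i}\le n_{i+1}^{1/4}$, \eqref{tower} gives
\begin{equation}\label{transport}
|\Delta\zeta(t)|\le n_k\frac{\kappa(t)}{\kappa(t')}|\Delta\zeta(t')|\qquad\text{for }t,t'\le t_k.
\end{equation}
One more application of \eqref{gron} gives (H2) with $Cn\Omega^3/h\le\Gamma/2$ in place of $\Gamma$. In particular \eqref{near} holds.

\step2{The bullets} Apply (E2) to a bullet particle and the centre, starting from \eqref{near}. We obtain $|y|+|\dot y|\le Cw$ and
\begin{equation}\label{bul}
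|\dot y-v_p|\le Cn^{-4}w|s-s_p|+2wP^{-2}.
\end{equation}
This is the first part of (H4).

For bullets in different beams, the ideal paths are at distance at least $cw\max(|s-s_p|,|s-s_q|)$, because the beams are not parallel. This dominates the errors allowed by \eqref{bul}, so $|Y|\ge cw/P$.

For bullets $p\ne q$ in the same beam, let $\bar Y=\bar y_p-\bar y_q$ and $\Theta=w|s_p-s_q|\ge w/P$. The function $\lambda\mapsto(1+\lambda/10)(s-\lambda)$ has derivative at most $-\frac12$ in the relevant range. Hence $|\bar Y|$ and $|\dot{\bar Y}|$ are both comparable to $\Theta$. By \eqref{near} and \eqref{bul},
\[
|Y-\bar Y|+|\dot Y-\dot{\bar Y}|\le Cn^{-4}\Theta
\]
at $s=s_p$. By (E2) and Gr\"onwall's lemma, this holds for all $s\ge-1$. Thus $|Y|\ge cw/P$ again, and (H4) is proved.

\step3{The lead-in} Take particles in distinct groups, neither a bullet, and write $b_p-b_q=\beta\xi$, so that $|\beta|\ge1/P$. Since $B\xi=\xi$, the solution of $\ddot Y^\sharp=M^\sharp Y^\sharp$ with data $(\beta\xi,0)$ at $s=0$ is $Y^\sharp=\beta\psi(s)\xi$. Here $\psi=\cosh(\Omega s)$ on $[-1/\Omega,0]$, and $\psi$ is affine before that. So $\psi$ is comparable to $\Omega\varrho$, $|\dot\psi|\le C\Omega$, and $\dot\psi(-1)=-\Omega\sinh1$.

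Let $Z=Y-Y^\sharp$. Then $|Z(0)|+|\dot Z(0)|\le n^{-4}|\beta|$, and by (E1)
\[
\big|\ddot Z-\bar MZ-(\bar M-M^\sharp)Y^\sharp\big|\le e\,(|Y|/\varrho+|\dot Y|).
\]
We integrate, treating the term $(\bar M-M^\sharp)Y^\sharp$ by parts with the help of \eqref{prim}. We also use $|Z(s)|/\varrho\le\Omega|Z(0)|+\sup_{[s,0]}|\dot Z|$. The function $\mathcal E(s)=\sup_{[s,0]}(|Z|/\varrho+|\dot Z|)$ then satisfies
\[
\mathcal E(s)\le Cn^{-4}\Omega|\beta|+2\int_s^0(\varrho|\bar M|+e)\,\mathcal E.
\]
By \eqref{prim} and Gr\"onwall's lemma, $\mathcal E\le Cn^{-4}\Omega|\beta|$. Hence $|Y|\ge c\varrho\,d_{pq}$ and $|\dot Y|\le Cd_{pq}$, which gives (H5).

\step4{Proof of (H1) and (H3)} At $s=-1$, generation $k$ has $|\zeta-\zeta_*|\le Cw\ell/h=C\kappa(t_k)n^{-3}$. So (H1) follows from \eqref{transport}.

We claim that at $s=-1$ any two particles in distinct groups, suitably ordered, satisfy
\begin{equation}\label{out}
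\xi\cdot Y\ge c_1|Y|,\qquad-\xi\cdot\dot Y\ge c_1|\dot Y|,\qquad c_1|Y|\le|\dot Y|\le|Y|/c_1,\qquad|Y|\ge c_1d_{pq}.
\end{equation}
If neither group is a bullet, this follows from Step 3. For two bullets in one beam it follows from Step 2, because the later bullet is both faster and farther behind. In the remaining cases, note that beam $\nu$ has
\[
\xi\cdot\dot y\in10^\nu w\,[0.8,1.2],\qquad-\xi\cdot y\in10^\nu w\,[0.4,2.3].
\]
These ranges are separated for different $\nu$, while the core and the inner particles have $|y|+|\dot y|\le C\Omega$. This proves \eqref{out}, with $c_1$ depending only on the vectors $u_\nu$.

In the backward time $\tau$ of trap $k-1$, we have $Y'=-\dot Y\,h_{k-1}/(n_{k-1}h_k)$, and the factor multiplying $-\dot Y$ exceeds $1/c_1$. So Proposition \ref{trap}(b) applies. It gives $|Y|\ge c_1d_{pq}/n_{k-1}$ and $|\dot Y|\le n_{k-1}|Y|/c_1$ throughout that trap. This proves (H3).

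\step5{The core} By (E4), any two core particles satisfy
\[
|\dot Y(s)|\le|\dot Y(0)|+Cn^{-4}(|Y(0)|+|\dot Y(0)|).
\]
This is the second part of (H6). With \eqref{near}, it also gives $|\dot Y|\le|b_p-b_q|+1/P$.

If some core particle had $|\dot y|\ge\eta/2$, then a fraction $c\eta$ of the mass of the core would have $|\dot y|\ge\eta/4$. The mean square of $\dot y$ would be at least $c\eta^3$. By (E5) it is at most $Cn^2\eta^4$, a contradiction. This completes (H6).
\end{proof}

\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
\step1{Meeting the targets} Let $\mathbf c=(c_p)$, and let $\Psi(\mathbf c,\theta)$ be the vector of errors in \eqref{target}. It is continuous and has as many components as $\mathbf c$.

Let $\mathcal O$ be the set of $(\mathbf c,\theta)$ for which (H1)--(H6) hold strictly. Here the quotients in (H2) and (H6) are extended to infinitesimally close pairs by the derivative of the flow. All the quantities involved are then continuous functions on compact sets, so $\mathcal O$ is relatively open. It is bounded by (H1) at $t=0$. By Lemmas \ref{LA} and \ref{LB}, $\Psi$ has no zero on the relative boundary of $\mathcal O$.

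For $\theta=0$ the centre is at rest, and each particle solves its own linear equation. So $\Psi(\cdot,0)$ is an invertible affine map. Its zero lies in $\mathcal O$ by Lemma \ref{LB}. By homotopy invariance, the Brouwer degree of $\Psi(\cdot,\theta)$ on the slice of $\mathcal O$ equals $\pm1$ for every $\theta$. Thus $\Psi(\cdot,1)$ has a zero in $\mathcal O$.

We obtain, for each $J$, a solution $f^J$ of \eqref{eq} with kernel $K_{\delta_J}$ that satisfies all the conclusions of Lemma \ref{LA}.

\step2{The datum} Along a diagonal subsequence, every midpoint $c_p$ converges as $J\to\infty$. For $k\ge2$, generation $k$ has mass at most $e^{-\alpha n_{k-1}}$, and its pellets have initial radius at least $n_k^{-C}$. Its initial $C^m$ norm is therefore at most
\[
C_m\,e^{-\alpha n_{k-1}}n_k^{C(2d+m)}.
\]
This is summable in $k$ for every $m$, because $\log n_k=o(n_{k-1})$. Hence $f_0^J$ converges in every $C^m$ to a nonnegative $f_0\in C_c^\infty$.

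\step3{The solution} By Lemma \ref{LA}(ii), the supports of the $f^J$ are uniformly bounded. By Lemma \ref{LA}(i) and \eqref{growth}, for each $k$ the functions $f^J$, $J\ge k$, are uniformly bounded on $[0,t_{k+1}]$. Proposition \ref{loc} shows that the solution $f$ with datum $f_0$ is smooth on $[0,T)$, and that $K_{\delta_J}*\rho^J\to K*\rho$ uniformly on compact time intervals. Lemma \ref{LA}(iii) then gives
\[
\int_{t_k}^{t_{k+1}}\|K*\rho_t\|_{L^\infty}\,dt\ge cn_k\qquad\text{for every }k.
\]
For $p>d/(d-\alpha)$ we have $\|K*\rho\|_{L^\infty}\le C_p(\|\rho\|_{L^1}+\|\rho\|_{L^p})$. So $\int_0^T\|\rho_t\|_{L^p}\,dt=\infty$.

Finally, the centres $\zeta_*^J$ are uniformly Lipschitz in time. A subsequence converges to a curve with an endpoint $\zeta_T$ at time $T$. For each $k$, generations $j<k$ have a density bounded uniformly in $J$ and in time, by Lemma \ref{LA}(i). The remaining generations lie within $1/n_k$ of the centre. Hence $f$ is bounded outside every neighbourhood of $\zeta_T$.
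\end{proof}

\begin{proof}[Proof of Corollary \ref{T3}]
If $Ke=\nabla U$ and $O$ belongs to the group, then $KOe=\nabla(U\circ O^\top)$. So $\cG(K)$ is an invariant subspace, and it equals $\{0\}$ or $\RR^d$. In the first case Theorem \ref{T2} applies. In the second case $K$ is a Hessian and Theorem \ref{T1} applies.

If $K^\beta=D^2W$ with $W$ homogeneous, then Euler's identity gives
\[
W(x)=\frac{x\cdot K^\beta(x)x}{(2-\alpha)(1-\alpha)},
\]
which is a multiple of $|x|^{2-\alpha}$. The Hessian of this function is a multiple of $K^\alpha$. So $K^\beta$ is a Hessian exactly when $\beta=\alpha$.
\end{proof}

\end{document}
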